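# The exact algebra of many-one degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauly proved that many-one degrees of multivalued functions form a distributive lattice, whatever the notion of reduction. We strengthen this to an exact characterization. Every nonconstant monotone Boolean function acts on the degrees, subject to three axiom schemes. Conversely, every countable algebra satisfying these schemes embeds into the Weihrauch degrees. We also show that no finite set of true universal sentences implies all the identities between meet and product. This refutes a conjecture of Neumann, Pauly and Pradic and rules out every finite repair of it.

## 1. Introduction

Write $\sqcup,\sqcap,\times$ for the join, meet and parallel product of degrees. Let $\mathfrak W$ be the Weihrauch degrees, $1$ the degree of the identity, and $\mathfrak W_\bullet=\{a:1\le a\}$ the pointed degrees.

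### Previous results

The main theorem of Pauly [P] says that the many-one degrees of a "many-one category extension" form a distributive lattice. He also shows that $\times$ distributes over $\sqcup$. Pradic and Price [PP] derive these operations from containers. Ben-David and Ebtehaj [BE] study the ideal completion of the polynomial-time lattice.

Every countable distributive lattice embeds into $\mathfrak W$ [BP]. For the structure with $\times$, the best result I know is that of Neumann, Pauly and Pradic [NPP]. They characterize the valid *equations* by reductions between finite graphs. They also conjecture that a finite list of Horn sentences implies all equations of $(\mathfrak W,\sqcap,\times,1)$. The list consists of the axioms for meets and ordered commutative monoids, together with
$$a\le a\times a,\qquad (a\times b)\sqcap c\le a\times(b\sqcap c).$$
Pradic [Pr] gives a complete axiomatization for partial Weihrauch degrees, with sequential composition in place of $\times$.

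There is a related problem in proof theory. Straßburger [S] and Das and Rice [DR] found implications between read-once formulas that do not follow from the rules *switch* and *medial*. Das and Straßburger [DS] exclude every polynomial-time linear axiomatization of such implications, assuming $\mathrm{NP}\ne\mathrm{coNP}$.

### New results

A *connective* on a finite set $V$ is an upward closed family $F\subseteq\mathcal P(V)$ with $V\in F$ and $\emptyset\notin F$. Equivalently, it is a nonconstant monotone Boolean function, possibly with dummy variables. The unary connective is $\mathrm{Id}$. For connectives $G_v$ on disjoint sets $W_v$, their substitution into $F$ is
$$F[G]=\Big\{T\subseteq\bigcup_v W_v:\ \{v:T\cap W_v\in G_v\}\in F\Big\}.$$

A *connective algebra* is a join-semilattice $(D,\sqcup)$ with an operation $F:D^V\to D$ for each connective, such that:

- **(A1)** $\mathrm{Id}(a)=a$, and $F\big((G_v(a|_{W_v}))_v\big)=F[G](a)$.
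- **(A2)** If $G$ is a connective on $W$, and $\theta:W\to V$ satisfies $\theta(T)\in F$ for all $T\in G$, then $F(a)\le G(a\circ\theta)$.
- **(A3)** Each $F$ preserves binary joins in each argument.

Formally the index sets are $\{1,\dots,m\}$, so the language is countable. By (A2), renaming indices is harmless. Scheme (A2) extends the graph reductions of [NPP].

Write $\sqcap$ for the operation of binary OR and $\times$ for that of binary AND. By (A3), all operations are monotone. By (A2), $a\sqcap b\le a,b$ and $c\le c\sqcap c$. So $\sqcap$ is the meet, and (A3) for this one connective says that $D$ is a distributive lattice.

A *setting*, defined in Section 2, is a corrected form of Pauly's framework.

**Theorem A.** The many-one degrees of every setting form a connective algebra.

Concretely, the problem $F(f)$ receives an instance of each $f_v$. It must return a set $S\in F$ and solutions to the instances indexed by $S$.

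**Theorem B.** Every countable connective algebra embeds into $\mathfrak W$. Consequently:

1. The structures that embed into the degrees of some setting are exactly the connective algebras.
2. A universal sentence about $\sqcup$ and the connectives holds in all settings iff it holds in $\mathfrak W$ iff it follows from (A1)–(A3).

Thus no further universal law about these operations can be added to Theorem A. Theorem B contains the lattice embedding result above, since any distributive lattice is a connective algebra with $F(a)$ the meet of all the $a_v$.

Let $p,q$ range over $n+1$ *pigeons* and $h$ over $n$ *holes*. As we show in Section 5, every connective algebra satisfies
$$\mathop{\sqcap}\limits_{h}\ \prod_{q}\ \mathop{\sqcap}\limits_{p\ne q}x_{phq}\ \le\ \prod_{p}\ \mathop{\sqcap}\limits_{h}\ \prod_{q\ne p}x_{phq}.\tag{$\varepsilon_n$}$$
This read-once form of the pigeonhole principle is due to Straßburger [S].

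**Theorem C.** A finite set of universal sentences true in $(\mathfrak W_\bullet,\sqcup,\sqcap,\times,1)$ implies only finitely many of the $\varepsilon_n$.

Universal sentences true in $\mathfrak W$ are true in its substructure $\mathfrak W_\bullet$. So the conjecture of [NPP] is false, and remains false after adding finitely many true equations or Horn rules. No complexity assumption is needed.

**Corollary D.** Neither the computable nor the polynomial-time many-one degrees of search problems have a finitely based equational theory in $\sqcup,\sqcap,\times$.

We do not treat finite parallelization. Theorem B does not axiomatize sentences containing the constant $1$.

## 2. Settings

Pauly requires the diagonal $\Delta$ to be natural for all morphisms, including multivalued ones. This fails in his intended examples, because two calls to a multivalued function may give different answers. Read literally, the requirement even makes the lattice trivial.

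**Proposition 1.** A many-one category extension as defined in [P] has only one degree.

*Proof.* Let $f,g:X\to Y$, and let $c=\iota_1\wedge\iota_2:X\to X+X$ be the infimum of the injections. By distributivity there is $e:(X+X)\times(X+X)\to Y$ such that $e(\iota_i\times\iota_j)$ equals $f\pi_1$ for $i=j$ and $g\pi_1$ for $i\ne j$. Composition preserves infima, so naturality gives
$$f\preceq e\Delta c=e(c\times c)\Delta\preceq e(\iota_1\times\iota_2)\Delta=g.$$
Thus all parallel morphisms are equivalent. Since reduction maps exist between any two objects, all morphisms reduce to each other. ∎

We therefore require naturality only for the reduction maps.

Let $(\mathcal P,\times,I)$ be a symmetric monoidal category with binary coproducts, over which $\times$ distributes. Suppose each object has a commutative comonoid structure $\Delta:X\to X\times X$, $\,!:X\to I$, compatible with $\times$ and $I$. (So $\mathcal P$ is gs-monoidal in the sense of [CG].) We suppress coherence isomorphisms, define projections using $!$, and put $\langle f,g\rangle=(f\times g)\Delta$.

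A *setting* is such a category with a wide subcategory $\mathcal S$ satisfying:

- **(S1)** Each hom-set is a meet-semilattice $(\preceq,\wedge)$. Composition and $\times$ preserve $\wedge$ in each argument.
- **(S2)** $\mathcal S$ is closed under $\times$ and copairing. It contains $\Delta$, $!$, the injections, the coherence and distributivity isomorphisms with their inverses, and a map between any two objects. Each $K\in\mathcal S$ satisfies $\Delta K=(K\times K)\Delta$.
- **(S3)** Every $f\in\mathcal P$ satisfies $!f\preceq\ !$ and $\langle f,!f\rangle=f$.

Compared with [P], we also add a unit object and the law $!f\preceq\ !$. We drop his technical condition on the order of domains, and the requirement that $\mathcal S$ contain all domains.

For $K\in\mathcal S$, write $f\le_K g$ if $f\preceq H\langle \mathrm{id},gK\rangle$ for some $H\in\mathcal S$. As in [P], $f\le g$ means $f\le_K g$ for some $K$.

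In the standard examples, $\mathcal P$ consists of partial multivalued functions, and $gf$ is defined at $x$ when $\emptyset\ne f(x)\subseteq\operatorname{dom}g$. The infimum $f\wedge g$ is the union of $f$ and $g$ on their common domain. The objects are generated under $\times$ and $+$ by a singleton and either $\mathbb N^{\mathbb N}$ or $\{0,1\}^*$. The axioms are immediate when $\mathcal S$ consists of the computable, continuous or polynomial-time partial functions. Computable functions on $\mathbb N^{\mathbb N}$ give $\mathfrak W$.

## 3. Proof of Theorem A

By (S2), each injection $\iota$ has a retraction $\kappa\in\mathcal S$. Hence $!=\ !\kappa\iota\preceq\ !\iota\preceq\ !$, so $!\iota=\ !$. By (S1), inequalities between maps out of a coproduct can be checked on the summands.

For a finite nonempty family $p_i:X\to Y_i$, put
$$\operatorname{Ch}_i p_i=\bigwedge_i\iota_ip_i:X\to\coprod_iY_i .$$

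**Lemma 2.**

(a) If $p\preceq HqK$ with $H,K\in\mathcal S$, then $p\le_Kq$.

(b) If $p\le_Kq\le_{K'}r$, then $p\le_{K'K}r$.

(c) If $p\le_Kq$ and $p'\le_{K'}q'$, then $p\times p'\le_{K\times K'}q\times q'$.

(d) If $p\le_Kq$, then $!p\le_K\ !q$.

(e) If for each $j$ there is $i(j)$ with $p_{i(j)}\le_Kq_j$, then $\operatorname{Ch}_ip_i\le_K\operatorname{Ch}_jq_j$.

*Proof.* Let $H,H',H_j$ denote the given witnesses.

(a) Use $H\pi_2$.

(b) Since $\Delta K=(K\times K)\Delta$, we have $qK\preceq H'\langle K,rK'K\rangle$. Use $H(\mathrm{id}\times H')(\langle \mathrm{id},K\rangle\times \mathrm{id})$.

(c) Use $H\times H'$ after exchanging the two middle factors.

(d) We have $!p\preceq\ !H\langle \mathrm{id},qK\rangle\preceq\ !\langle \mathrm{id},qK\rangle=\ !qK$.

(e) By distributivity, define $H\in\mathcal S$ by $H(\mathrm{id}\times\iota_j)=\iota_{i(j)}H_j$. Then
$$H\langle \mathrm{id},(\operatorname{Ch}_jq_j)K\rangle=\bigwedge_j\iota_{i(j)}H_j\langle \mathrm{id},q_jK\rangle\succeq\operatorname{Ch}_ip_i.\qquad∎$$

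By (a) and (b), $\le$ is a preorder.

**Joins.** We have $f_i=\kappa_i(f_0+f_1)\iota_i\le f_0+f_1$. If $H_i$ witnesses $f_i\le_{K_i}g$, define $H$ by $H(\iota_i\times \mathrm{id})=\iota_iH_i$. Checking on each summand shows that $H$ witnesses $f_0+f_1\le_{[K_0,K_1]}g$. So $+$ induces the join.

**The operations.** For $f_v:X_v\to Y_v$ $(v\in V)$, let $f_V=\prod_vf_v$, and let $\pi_S$ project onto the coordinates in $S$. Define
$$F(f)=\operatorname{Ch}_{S\in F}\ \pi_Sf_V .$$
The map $\pi_Sf_V$ is the product of the $f_v$ for $v\in S$ and the $!f_v$ for $v\notin S$. By (c), (d) and (e), $F$ is monotone for $\le$, so it is well defined on degrees. Binary AND gives $f\times g$.

**(A1).** The case of $\mathrm{Id}$ is clear. Let $g_v=G_v(f|_{W_v})$ and $W=\bigcup_v W_v$. Since $!\iota=\ !$ and $!\pi=\ !$, we have $!g_v=\ !f_{W_v}$.

Expand the products of meets in $F(g)$. Up to an $\mathcal S$-isomorphism of the codomain, the result is $\operatorname{Ch}$ of the maps $\pi_Tf_W$, where $T=\bigcup_{v\in S}T_v$ with $S\in F$ and $T_v\in G_v$. Each such $T$ lies in $F[G]$, and each member of $F[G]$ contains such a $T$. Also $\pi_{T}f_W\le_{\mathrm{id}}\pi_{T'}f_W$ whenever $T\subseteq T'$. So (e) gives both reductions.

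**(A2).** Let $K$ make $m_v=|\theta^{-1}(v)|$ copies of coordinate $v$, discarding it if $m_v=0$. Fix $T\in G$. The map $\pi_T(f\circ\theta)_WK$ is a product over $v$ of $m_v$-tuples with entries $f_v$ or $!f_v$.

- If $v\in\theta(T)$, projecting the tuple onto one entry $f_v$ gives $f_v$, by (S3).
- If $v\notin\theta(T)$, the tuple equals $!f_v$ when $m_v>0$, and equals $!\succeq\ !f_v$ when $m_v=0$.

So $\pi_{\theta(T)}f_V\le_K\pi_T(f\circ\theta)_W$, and (e) applies.

**(A3).** Let $f^0,f^1$ differ only at $v$. Let $f$ have $f^0_v+f^1_v$ there and agree with them elsewhere. A distributivity isomorphism $d$ identifies the source of $F(f)$ with the coproduct of the sources of the $F(f^i)$.

On summand $i$, the map $F(f)$ equals $J_iF(f^i)$, where $J_i\in\mathcal S$ applies $\iota_i$ to coordinate $v$ whenever that coordinate is present. Thus
$$F(f)=[J_0,J_1]\,(F(f^0)+F(f^1))\,d\ \le\ F(f^0)+F(f^1).$$
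The converse follows from monotonicity. ∎

## 4. Proof of Theorem B

Fix a countable connective algebra $D$. We first build combinatorial models of $D$, and then code them into problems.

### Frames

A *rule* is a true inequality in $D$ of one of two forms:

1. $G(c)\le G'(d)$, with $c\in D^W$ and $d\in D^{W'}$;
2. $c\le d_0\sqcup d_1$. Here we put $G=G'=\mathrm{Id}$.

There are countably many rules. A *frame* is a countable set $X$ with a *sort* map $s:X\to D$ and the following data. For each rule and each tuple $x:W\to X$ of sort $c$, the frame specifies an output tuple $y:W'\to X$. Its sort is $d$ in case 1, and one of $d_0,d_1$ in case 2.

Each such *application* imposes a constraint on subsets $\Sigma\subseteq X$:
$$y^{-1}(\Sigma)\in G'\ \Longrightarrow\ x^{-1}(\Sigma)\in G.$$
A *state* is a subset satisfying all constraints. Think of $X$ as a set of instances and of $\Sigma$ as the solved ones. The set $X$ itself is a state.

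**Lemma 3.** If $a\not\le b$, there is a frame with an element $x_0$ of sort $a$ such that every element of sort $b$ lies in a state omitting $x_0$.

*Proof.* Start with $X_0=\{x_0\}$. At each stage, treat one application by adding fresh elements as its output. Schedule the stages so that every application is eventually treated.

Let $F_n$ consist of the $S\subseteq X_n$ such that every $\Sigma$ with $S\subseteq\Sigma\subseteq X_n$ satisfying the first $n$ constraints contains $x_0$. This is a connective, because $\emptyset$ satisfies all constraints. With $s_n=s|_{X_n}$, we maintain
$$F_n(s_n)\not\le b.\tag{1}$$
This holds initially, since $F_0(s_0)=a$.

Suppose the next application has input $x:W\to X_n$. Define a connective $E$ on $X_n\cup\{*\}$ as follows. For $S\subseteq X_n$, let $S\in E$ iff $S\in F_n$. Let $S\cup\{*\}\in E$ iff $x_0$ belongs to every $\Sigma$ with $S\subseteq\Sigma\subseteq X_n$ that satisfies the old constraints and has $x^{-1}(\Sigma)\in G$. Write $E[G]$ for the substitution of $G$ at $*$.

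If $S\cup T\in E[G]$ with $S\subseteq X_n$ and $T\subseteq W$, then $S\cup x(T)\in F_n$. For $T\notin G$ this is immediate. For $T\in G$, it holds because every $\Sigma\supseteq x(T)$ has $x^{-1}(\Sigma)\in G$. By (A2) and (A1),
$$F_n(s_n)\le E(s_n,G(c)).\tag{2}$$

Identify the fresh elements with $W'$. Then $F_{n+1}=E[G']$. Indeed, removing fresh elements from a set preserves all $n+1$ constraints. So to test whether $S\cup T\in F_{n+1}$, it suffices to consider supersets whose fresh part is exactly $T$. For these, the new constraint is void if $T\notin G'$, and says $x^{-1}(\Sigma)\in G$ if $T\in G'$.

For a rule of form 1, (2) now gives $F_n(s_n)\le E(s_n,G'(d))=F_{n+1}(s_{n+1})$. For a rule of form 2, it gives
$$F_n(s_n)\le E(s_n,d_0)\sqcup E(s_n,d_1).$$
Choose the sort $d_i$ of the new element so that $E(s_n,d_i)\not\le b$. In both cases (1) is preserved.

Finally, let $y\in X_n$ have sort $b$. If $\{y\}\in F_n$, then (A2) gives $F_n(s_n)\le b$, contrary to (1). So for every large $n$, some set containing $y$ and omitting $x_0$ satisfies the first $n$ constraints. Compactness of $2^X$ gives the required state. ∎

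### Coding

Take disjoint frames $X^i\subseteq\mathbb N$, one for each pair $a\not\le b$. For each element of sort $b$ in the corresponding frame, take a state from Lemma 3 and add to it all the other frames. List these sets as $\Sigma_j$ $(j\in\mathbb N)$, padding the list with $\bigcup_i X^i$ if necessary. Every $\Sigma_j\cap X^i$ is a state. Let one oracle $Z$ code all the frames and all the $\Sigma_j$.

We use one-time-pad secret sharing. Choose independent fair-coin sequences $\xi,\gamma_0,\gamma_1,\ldots$, and define *tokens*
$$\alpha_\top=\langle\top,Z,\xi\rangle,\qquad \alpha_i=\langle i,Z,\gamma_i,(\gamma_m+\xi)_{m<i}\rangle ,$$
where addition is bitwise modulo 2. Define tokens $\beta_\top,\beta_j$ in the same way from fresh sequences $\xi',\gamma'_m$.

Two different $\alpha$-tokens uniformly compute $\alpha_\top$, and likewise for $\beta$. Almost surely, for all $i,j\in\mathbb N$:

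- **(T1)** $\alpha_i$ computes no other $\alpha$-token.
- **(T2)** The pair $(\alpha_i,\beta_j)$ computes no $\beta$-token other than $\beta_j$.
- **(T3)** No $\alpha$-token, including $\alpha_\top$, computes a $\beta$-token.

To see this, note that a fair-coin sequence is almost surely not computable from an independent oracle. Now $\xi$ is independent of $\alpha_i$, and $\xi'$ is independent of $(\alpha_i,\beta_j)$. Each $\beta$-token contains a fair-coin sequence independent of all $\alpha$-tokens. Fix tokens satisfying (T1)–(T3).

For $a\in D$, define a problem $P_a$:

- The instance $\alpha_\top$ has the single solution $\beta_\top$.
- For $x\in X^i$ of sort $a$, the instance $(\alpha_i,x)$ has as solutions $\beta_\top$ and all $\beta_j$ with $x\in\Sigma_j$.

**A rule of form 1 gives $G((P_{c_w})_w)\le G'((P_{d_w})_w)$.** If the given instances are $(\alpha_i,x_w)$ with a common $i$, use $Z$ to find the output $y$ of this application, and ask the instances $(\alpha_i,y_{w})$. Otherwise compute $\alpha_\top$ and ask it in every coordinate.

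The answer is a nonempty set $T\in G'$ with a token for each member. If these tokens all equal one $\beta_j$ with $j\in\mathbb N$, we are in the first case and $y(T)\subseteq\Sigma_j$. Then $S=x^{-1}(\Sigma_j)\in G$. Compute $S$ from $Z$ and return it with $\beta_j$ in each coordinate. Otherwise compute $\beta_\top$ and return it for all of $W$.

**A rule of form 2 gives $P_c\le P_{d_0}\sqcup P_{d_1}$.** Send $(\alpha_i,x)$ to $(\alpha_i,y)$ in the summand given by the sort of $y$. Send $\alpha_\top$ to $\alpha_\top$ in the first summand. Return the token received.

The rules of form 2 show that $a\mapsto P_a$ is monotone and preserves joins. If $e=F(a)$, the rules $\mathrm{Id}(e)\le F(a)$ and $F(a)\le\mathrm{Id}(e)$ show that it preserves $F$.

**The map reflects order.** Let $a\not\le b$, with frame $X^i$ and element $x_0$, and suppose $P_a\le P_b$. By (T1), the reduction sends $(\alpha_i,x_0)$ to some $(\alpha_i,y)$ with $y\in X^i$ of sort $b$. Choose $j$ with $y\in\Sigma_j$ and $x_0\notin\Sigma_j$, and answer $\beta_j$. By (T2), the only $\beta$-token the reduction can return is $\beta_j$, which is not a solution. So $a\mapsto P_a$ is an embedding.

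**The consequences.** Finitely generated algebras are countable, so statement 2 follows from the embedding and Theorem A. Hence every connective algebra satisfies the universal theory of $\mathfrak W$, and therefore embeds into an ultrapower of $\mathfrak W$. Settings are first-order structures in which $\le$ and the operations are definable. So this ultrapower is the degree structure of an ultrapower of the Weihrauch setting. This proves statement 1. ∎

We also need a version with a unit. Call $D$ *pointed* if it satisfies $a\le a\times b$. Let $D^1$ be $(D,\sqcup,\sqcap,\times)$ with a new least element $1$ that is a unit for $\times$.

**Lemma 4.** If $D$ is a countable pointed connective algebra, then $D^1$ embeds into $(\mathfrak W_\bullet,\sqcup,\sqcap,\times,1)$.

*Proof.* Send $1$ to $1$ and $a$ to $P_a\sqcup1$. This preserves the lattice operations, by distributivity. It preserves $\times$ because
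$$(P_a\sqcup1)\times(P_b\sqcup1)\equiv P_{a\times b}\sqcup P_a\sqcup P_b\sqcup1\equiv P_{a\times b}\sqcup1.$$
By (T3), $P_a\not\le1$, and a reduction of $P_a$ to $P_b\sqcup1$ never uses the summand $1$. So the map reflects order. ∎

## 5. An invariant for the pigeonhole formulas

Fix $k\ge2$ and $n\ge36k^2$. Let $\Omega$ be the set of triples $phq$, where $h$ is a hole and $p\ne q$ are pigeons. Identify truth assignments with subsets of $\Omega$, and put
$$u=\bigwedge_p\bigvee_h\bigwedge_{q\ne p}x_{phq},\qquad t=\bigvee_h\bigwedge_q\bigvee_{p\ne q}x_{phq}.$$
For $\sigma$ from pigeons to holes and $\tau$ from holes to pigeons, let
$$A_\sigma=\{phq\in\Omega:h=\sigma p\},\qquad B_\tau=\{phq\in\Omega:q=\tau h\}.$$
Then $u(S)=1$ iff $S$ contains some $A_\sigma$, and $t(S)=0$ iff $S$ is disjoint from some $B_\tau$.

Call the members of $A_\sigma\cap B_\tau$ *conflicts*. They are the triples $(p,\sigma p,\tau\sigma p)$ with $\tau\sigma p\ne p$. A conflict always exists, since $\sigma$ is not injective. So $u\le t$ pointwise. This argument works for every $n\ge1$, and (A1) and (A2) then give $\varepsilon_n$.

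We use three configurations, in which distinct letters denote distinct objects. Each is completed by an arbitrary perfect matching of the remaining pigeons and holes. Both $\sigma$ and $\tau$ follow this matching, so it adds no conflicts.

| | $\sigma$ | $\tau$ | $\tau$ omits | conflicts |
|---|---|---|---|---|
| (i) | $p,q\mapsto h$ | $h\mapsto q$ | $p$ | $phq$ |
| (ii) | $p,q\mapsto h;\ o\mapsto g$ | $h\mapsto q;\ g\mapsto p$ | $o$ | $ogp,\ phq$ |
| (iii) | $p,q\mapsto h;\ r\mapsto g$ | $h\mapsto r;\ g\mapsto q$ | $p$ | $phr,\ qhr,\ rgq$ |

Let $[u,t]$ be the set of monotone functions $f$ with $u\le f\le t$. By (i), for each $z\in\Omega$ there is $\sigma$ with
$$u(A_\sigma)=1,\qquad t(A_\sigma\setminus\{z\})=0.\tag{3}$$
So every $f\in[u,t]$ depends on all variables.

A nonempty set $M\subseteq\Omega$ is a *module* of $f$ (cf. [BiE]) if $f=\Phi(\varphi(x_M),x_{\Omega\setminus M})$ for monotone Boolean functions $\varphi,\Phi$. Fix a module $M$ of some $f\in[u,t]$. As in the rectangle method of Karchmer and Wigderson [KW], put
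$$L=\{\sigma:\varphi(A_\sigma\cap M)=1\},\qquad R=\{\tau:\varphi(M\setminus B_\tau)=0\}.$$

**(a)** *Every pair in $L\times R$ has a conflict in $M$.* Otherwise $A_\sigma\cap M\subseteq M\setminus B_\tau$, contradicting monotonicity of $\varphi$.

**(b)** *If all conflicts of $(\sigma,\tau)$ lie in $M$, then $\sigma\in L$ and $\tau\in R$.* Outside $M$, the set $A_\sigma$ is contained in $\Omega\setminus B_\tau$. Yet $f(A_\sigma)=1$ and $f(\Omega\setminus B_\tau)=0$. So $\varphi$ must drop from $1$ to $0$.

**(c)** *If $phq\in M$, then $L$ contains every surjective $\sigma$ with $\sigma p=\sigma q=h$, and $R$ contains every injective $\tau$ that omits $p$ and has $\tau h=q$.* This is (b) applied to configuration (i).

Call a pigeon $p$ *active* for $M$ if, given any three pigeons and two holes, there is $ph'q'\in M$ with $h'$ and $q'$ not among them.

**Lemma 5.** With distinct letters denoting distinct objects:

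- **(R1)** If $p$ is active and $qhp\in M$, then $phq\in M$.
- **(R2)** If $o$ is active and $qhp\in M$, then $ogp\in M$ or $phq\in M$.
- **(R3)** If $p$ is active and $phq\in M$, then one of $phr,qhr,rgq$ is in $M$.
- **(R4)** If $p$ is active and $phr,qhr,rgq\in M$, then $phq\in M$.

*Proof.* If the omitted pigeon of a configuration is active, choose the matching to contain a pair $(q',h')$ supplied by activity. Then $\tau\in R$ by (c). Under the hypotheses of (R1)–(R3), also $\sigma\in L$ by (c). Apply (a) to (i), (ii) and (iii), respectively.

For (R4), take (iii) with such a matching. Then $\sigma\in L$ by (b). Exchange the values of $\tau$ at $g$ and $h$. The resulting map is still in $R$ by (c), and its only conflict with $\sigma$ is $phq$. Apply (a). ∎

Say that $M$ has *hole type* if every pigeon is active. Say that it has *pigeon type* if, for some nonempty proper set $Q$ of pigeons, it contains all $phq$ with $p\in Q$ and $q\notin Q$. Both properties depend only on the set $M$, and both pass to supersets.

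**Lemma 6.** Let $\Omega$ be partitioned into $m$ modules of some $f\in[u,t]$, where $2\le m\le n/9$. Then exactly one of the two types occurs among the blocks.

*Proof.* **At least one occurs.** For each pigeon $p$, fix a bijection $\mu_p$ from the holes to the other pigeons. Some block contains at least nine of the $n$ triples $(p,h,\mu_ph)$. Some block $M$ does so for at least nine pigeons $p$, and these pigeons are active for $M$. It follows that, given five pigeons and three holes, there is $phq\in M$ avoiding them all, with $p$ active.

Let $Q$ be the set of pigeons active for $M$. If $Q$ contains all pigeons, $M$ has hole type. Otherwise take any $o\in Q$, any $r\notin Q$ and any hole $g$. We show $ogr\in M$, so that $M$ has pigeon type.

Fix three pigeons and two holes witnessing that $r$ is inactive. Choose $phq\in M$, with $p$ active, avoiding these and also $o,r,g$. Choose a hole $g'\ne h$ other than the two witnesses. Then $rg'q\notin M$, so (R3) gives $shr\in M$ for some $s\in\{p,q\}$. Also $rhs\notin M$. Hence (R2) gives $ogr\in M$.

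**At most one occurs.** Suppose a block $M$ has pigeon type, witnessed by $Q$, and a block $M'$ has hole type. Call a triple *crossing* if exactly one of its pigeons is in $Q$. By (R1), $M'$ is closed under exchanging the two pigeons of a triple.

If $M\ne M'$, then $M'$ contains no crossing triple. Take $phq\in M'$, and take $r$ on the opposite side of $Q$ from $p$ and $q$. All three triples in (R3) are crossing, a contradiction.

If $M=M'$, then $M$ contains all crossing triples. By (R4), with $r$ chosen in the same way, it contains all other triples too. This contradicts $m\ge2$. ∎

So each such partition has a well-defined *type*. If one such partition refines another, they have the same type, because types pass to supersets.

**Lemma 7.** All partitions of $\Omega$ into between $2$ and $2k$ modules of a fixed $f\in[u,t]$ have the same type.

*Proof.* A nonempty intersection of modules $M,M'$ is a module. Indeed, write $f=\Phi(\varphi(x_M),x_{\Omega\setminus M})$. Since $f$ depends on $M$, some assignment outside $M$ turns $f$ into $\varphi$. Since $M'$ is a module of $f$, this restriction depends on $M\cap M'$ only through one monotone Boolean function. Substituting into $\Phi$ proves the claim.

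The common refinement of two of the partitions therefore consists of at most $4k^2\le n/9$ modules. It has the type of each. ∎

When such a partition exists, call its type the *type of $f$*.

The function $u$ has pigeon type: separate the triples with a fixed first pigeon from the rest. The function $t$ has hole type: separate the triples with a fixed hole from the rest, and note that every pigeon is active for the rest.

## 6. Proof of Theorem C

**Proposition 8.** For $k\ge2$ and $n\ge36k^2$, there is a finite pointed structure $D_{k,n}$ in which $\varepsilon_n$ fails, but which satisfies every instance of (A1)–(A3) involving only connectives of arity at most $k$.

*Proof.* The construction is in the style of phase semantics for linear logic.

**Resources.** Let $\mathcal R$ be the least set of Boolean functions of the variables $x_z$ $(z\in\Omega)$ that contains $0$ and the variables, and is closed under applying connectives of arity at most $k$ to functions with pairwise disjoint supports. It contains $u$ and $t$, but not the constant $1$.

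Every $f\in\mathcal R\cap[u,t]$ has a type. In a shortest construction of $f$, the last step has at least two nonzero arguments, and their supports partition $\Omega$ into modules.

A *resource* is a pair $e=(X,f)$ with $f\in\mathcal R$ and $\operatorname{supp}f\subseteq X\subseteq\Omega$. Resources are *disjoint* if their sets $X$ are. For pairwise disjoint resources, put $F(\vec e)=(\bigcup_i X_i,F(\vec f))$. Write $(X,f)\vdash(X',f')$ if:

- $X\supseteq X'$ and $f\le f'$; and
- $f$ and $f'$ have the same type, in case both lie in $[u,t]$.

This is a preorder, because a monotone function between two members of $[u,t]$ is itself a member. By Section 5, $(\Omega,u)\nvdash(\Omega,t)$. The key property is:

> $(*)$ Let $e_1,\dots,e_m$ be pairwise disjoint, with $m\le2k$ and $e_i\vdash e_i'$. Let $F\subseteq F'$ be $m$-ary connectives such that $F(\vec e)$ and $F'(\vec e\,')$ are resources. Then $F(\vec e)\vdash F'(\vec e\,')$.

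Only the type condition needs proof. If both functions lie in $[u,t]$, both depend on all variables. So $X_i=X_i'$ for all $i$, and the nonempty $X_i$ partition $\Omega$ into modules of both functions. If there are at least two blocks, this partition determines both types. If there is one block $X_i$, the two functions are $f_i$ and $f_i'$, and we use $e_i\vdash e_i'$.

**The operations.** Let $\mathcal U$ consist of the sets $U$ of resources such that:

- $(\emptyset,0)\in U$;
- $e\vdash e'\in U$ implies $e\in U$;
- $U$ is closed under $\vee$ of disjoint resources.

Order $\mathcal U$ by *reverse* inclusion. For $F$ of arity at most $k$, put
$$F(\vec U)=\{e:\ e\vdash F(\vec e)\text{ for some pairwise disjoint }e_v\in U_v\}.$$
This set lies in $\mathcal U$. The first two conditions are clear. For the third, let $e\vdash F(\vec e)$ and $e'\vdash F(\vec e\,')$, with $e,e'$ disjoint. Then $(*)$ gives
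$$e\vee e'\ \vdash\ F(\vec e)\vee F(\vec e\,')\ \vdash\ F\big((e_v\vee e_v')_v\big).$$

The operations are monotone, and $\mathrm{Id}(U)=U$. For substitution in (A1), suppose $e\vdash F(\vec e)$ and $e_v\vdash G_v(\vec d_v)$. Then $(*)$ gives $e\vdash F[G](\vec d)$. The converse inclusion is immediate.

For (A2), let $e\vdash G(\vec e)$ with $e_w\in U_{\theta(w)}$. Put $d_v=\bigvee_{\theta(w)=v}e_w\in U_v$, where an empty disjunction is $(\emptyset,0)$. Apply $(*)$ to $G\subseteq\{T:\theta(T)\in F\}$ to get $G(\vec e)\vdash F(\vec d)$. So $e\in F(\vec U)$, as required.

For pointedness, note that $e\wedge e'\vdash e$ for disjoint resources. The type condition is void here: if the function of $e$ is in $[u,t]$, then $e'=(\emptyset,0)$.

**Failure of $\varepsilon_n$.** Interpret $x_z$ by $U_z=\{(X,f):f\le x_z\}\in\mathcal U$. The right side of $\varepsilon_n$ contains $(\Omega,u)$. Suppose the left side does too. By induction on that term, using $(*)$, we get $(\Omega,u)\vdash t(\vec e)$ for pairwise disjoint resources $e_z=(X_z,f_z)\in U_z$.

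By (3), no $f_z$ is $0$. Since $0\ne f_z\le x_z$, we have $z\in X_z$ for every $z$. Disjointness forces $X_z=\{z\}$ and $f_z=x_z$. Thus $(\Omega,u)\vdash(\Omega,t)$, a contradiction.

**Joins.** Let $D_{k,n}$ consist of the nonempty down-sets of $\mathcal U$, with union as join and
$$F(\vec J)={\downarrow}\{F(\vec U):U_v\in J_v\}.$$
Then (A3) is immediate. The laws (A1), (A2) and $a\le a\times b$ lift from $\mathcal U$, because the operations are monotone and no variable is repeated on the smaller side of any of these inequalities. The map $U\mapsto{\downarrow}U$ is an order embedding that preserves the operations, so $\varepsilon_n$ still fails. ∎

*Proof of Theorem C.* Let $\Gamma$ be a finite set of universal sentences true in $\mathfrak W_\bullet$. Suppose it implies infinitely many $\varepsilon_n$. For each $k\ge2$, choose such an index $n_k\ge36k^2$.

Let $D$ be a nonprincipal ultraproduct of the $D_{k,n_k}$, interpreting connectives of arity above $k$ arbitrarily in the $k$th factor. Each axiom holds in all but finitely many factors, so $D$ is a pointed connective algebra.

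Every finite subset of $D^1$ lies in $E^1$ for some countable subalgebra $E$ of $D$. By Lemma 4, $D^1\models\Gamma$. But $D^1$ is the ultraproduct of the $D_{k,n_k}^1$. Since $\Gamma$ is finite, Łoś's theorem gives $D_{k,n_k}^1\models\Gamma$ for some $k$. This structure fails $\varepsilon_{n_k}$, a contradiction. ∎

*Proof of Corollary D.* Both degree structures satisfy all $\varepsilon_n$, by Theorem A. By Theorem C, it suffices to show that an inequality valid in either structure is valid in $\mathfrak W_\bullet$. We adapt the generic interpretation of [NPP].

By (A1) and (A3), we may assume the inequality has the form
$$F((a_v)_{v\in V})\le\bigsqcup_jG_j((b_w)_{w\in W_j}),$$
where the $a_v,b_w$ are variables, possibly repeated. Interpret distinct variables by independent, uniformly random, length-preserving functions on binary strings. There are countably many reductions, so one of them is correct with some probability $\delta>0$.

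Give this reduction distinct strings $x_v$ of a common length $\ell$, where $2^{-\ell}<\delta$. It selects an index $j$ and queries $y_w$ $(w\in W_j)$. Define a partial map $\theta$ by $\theta(w)=v$ when $b_w=a_v$ and $y_w=x_v$.

Suppose $\theta(T)\notin F$ for some $T\in G_j$. Given the answers for $T$, the reduction must output $a_v(x_v)$ for some $v\notin\theta(T)$. These values are uniform and independent of the answers. So the reduction succeeds with probability at most $2^{-\ell}<\delta$, a contradiction.

Hence $\theta(T)\in F$ for all $T\in G_j$. This gives a reduction for arbitrary pointed Weihrauch problems: copy instances along $\theta$, and use computable instances where $\theta$ is undefined. ∎
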